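\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\FC}{FC}
\newcommand{\fb}{\partial_{\mathrm{sp}}}
\newcommand{\gb}{\partial_{\mathrm{p}}}
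\newcommand{\mb}{\partial_{\mathrm{m}}}

\begin{document}

\title[Disjoint completely syndetic sets]{Disjoint completely syndetic sets and the Boolean algebras of universal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a discrete group can be partitioned into two completely syndetic sets if and only if its FC-center has infinite index. This answers a question of Salomon, Svoray and Yadin, and it corrects a criterion for strong amenability stated by Kennedy, Raum and Salomon. For countable groups, we also identify the Boolean algebras that realize the universal minimal proximal and strongly proximal flows. Each of them is either trivial or the completion of the free Boolean algebra on continuum many generators.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Kennedy, Raum and Salomon \cite{KRS2022} described two of the universal flows of a discrete group $G$ in terms of subsets of $G$. A subset $A \subseteq G$ is \emph{$n$-syndetic} if there is a finite set $W \subseteq G$ such that any $n$ elements of $G$ are moved into $A$ by left multiplication with a single element of $W$. It is \emph{completely syndetic} if this holds for every $n$. Their main theorem realizes the universal minimal proximal flow $\gb G$ as the Stone space of any maximal translation invariant Boolean algebra whose non-empty members are completely syndetic. A parallel theorem realizes the universal minimal strongly proximal flow $\fb G$ using strongly completely syndetic sets.

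These results raise two questions. Which groups contain disjoint completely syndetic sets, and which Boolean algebras occur? In this paper we answer the first question for all discrete groups and the second for all countable groups.

If $G$ is not strongly amenable, i.e.\ if $\gb G$ is non-trivial, then the realization theorem supplies disjoint completely syndetic sets. By a theorem of Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV2019}, this applies to every countable group with a non-trivial ICC quotient, and so to every finitely generated group that is not virtually nilpotent. It is asserted in \cite[Remark 7.2]{KRS2022} that strongly amenable groups contain no such sets. Salomon, Svoray and Yadin \cite{SSY2025} proved this for virtually abelian groups. They also showed that the Stone--\v{C}ech compactification $\beta G$ has either one or infinitely many minimal closed right ideals, according to whether such sets are absent or present. They asked what happens for nilpotent groups, and left the question open even for the Heisenberg group.

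The answer turns out to depend only on the \emph{FC-center} $\FC(G)$, the normal subgroup of elements with finitely many conjugates. We write $\fc = 2^{\aleph_0}$. The following is Theorem \ref{thm:partition}.

\begin{introtheorem} \label{intro:partition}
For a discrete group $G$, the following are equivalent:
\begin{enumerate}
\item The FC-center of $G$ has infinite index.
\item There is a partition of $G$ into two completely syndetic sets.
\item Every completely syndetic subset of $G$ can be partitioned into infinitely many completely syndetic sets.
\item The semigroup $\beta G$ has more than one minimal closed right ideal.
\item The semigroup $\beta G$ has at least $2^{\fc}$ minimal closed right ideals.
\end{enumerate}
If $G$ is finitely generated, then these conditions hold if and only if $G$ is not virtually abelian.
\end{introtheorem}

We deduce this from a more precise result, Theorem \ref{thm:avoiding}. A set $A$ is \emph{$F$-avoiding} if $FA \cap A = \emptyset$.

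\begin{introtheorem} \label{intro:avoiding}
Let $G$ be a discrete group and let $F \subseteq G$ be finite and non-empty. There is an $F$-avoiding completely syndetic set if and only if $\FC(G)$ has infinite index and is disjoint from $F$. In this case, every completely syndetic set contains one.
\end{introtheorem}

According to \cite[Theorem 7.1]{KRS2022}, $G$ fails to be strongly amenable precisely when it has a proper normal subgroup $H$ such that every finite subset of $G \setminus H$ is avoided by a completely syndetic set. Theorem \ref{intro:avoiding} shows that the Heisenberg group is a counterexample. We identify the missing hypothesis in Section \ref{sec:strong-amenability}. The realization theorems are not affected.

The proof of Theorem \ref{intro:avoiding} has two steps. In Section \ref{sec:finite-order} we determine exactly when there is an $F$-avoiding $n$-syndetic set. The method there is that of \cite{FTV2019}, where the case of ICC groups and $n=2$ is treated by copying a random pattern onto a packing with two sizes of tiles. In Section \ref{sec:disjoint} we merge infinitely many such sets into one. This step replaces the Baire category argument of \cite{FTV2019}, and it needs only that $G/\FC(G)$ is infinite.

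The same merging argument, combined with the injectivity results of \cite{KK2017} and \cite{KRS2022}, settles the second question. Let $\mathbb{C}_{\fc}$ denote the \emph{Cohen algebra}, i.e.\ the completion of the free Boolean algebra on $\fc$ generators. Its Stone space is the Gleason cover of $\{0,1\}^{\fc}$. The next two statements are Theorem \ref{thm:cohen} and Corollary \ref{cor:cohen}.

\begin{introtheorem} \label{intro:cohen}
Let $G$ be a countable discrete group and let $X$ be an infinite minimal $G$-flow such that $\rC(X)$ is $G$-injective. Then the Boolean algebra of clopen subsets of $X$ is isomorphic to $\mathbb{C}_{\fc}$.
\end{introtheorem}

\begin{introcorollary}
Let $G$ be a countable discrete group. A maximal translation invariant Boolean algebra whose non-empty members are (strongly) completely syndetic is either $\{\emptyset, G\}$ or isomorphic to $\mathbb{C}_{\fc}$. In particular, if $G$ is non-amenable, then the Furstenberg boundary $\fb G$ is homeomorphic to the Gleason cover of $\{0,1\}^{\fc}$.
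\end{introcorollary}

For the universal minimal flow $\mb G$, Theorem \ref{intro:cohen} is due to Glasner, Tsankov, Weiss and Zucker \cite{GTWZ2021}. The case of $\gb G$ can also be deduced from their construction of continuum many disjoint proximal flows. As far as we know, the case of $\fb G$ and the general statement are new. Like \cite{GTWZ2021}, we rely on a theorem of Balcar and B\l{}aszczyk \cite{BB1990}, which reduces the problem to computing the $\pi$-weight.

\section{Preliminaries}

This section fixes notation and collects the results that we will quote. General references are \cite{Gla1976} for flows and \cite{HS2012} for $\beta G$. Numbered references to \cite{KRS2022} are to the arXiv version. Throughout, $\bN = \{1,2,\ldots\}$ and $e$ is the identity of $G$.

\subsection{Higher order syndetic sets}

A finite set $W \subseteq G$ is an \emph{$n$-witness} for $A \subseteq G$ if for every $K \subseteq G$ with $|K| \leq n$ there is $w \in W$ with $wK \subseteq A$. Thus $A$ is $n$-syndetic if and only if it has an $n$-witness. This property passes to supersets and left translates, and it implies $k$-syndeticity for $k \leq n$.

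The set $A$ is \emph{strongly completely syndetic} if for every $\epsilon > 0$ there is a finite set $W$ such that every finite multiset $K$ in $G$ satisfies $|wK \cap A| \geq (1-\epsilon)|K|$ for some $w \in W$. This notion will only be needed for Corollary \ref{cor:cohen}.

A set is $F$-avoiding if and only if it is $(F \cup F^{-1})$-avoiding, so we may assume that $F$ is symmetric when convenient. We give the power set $2^G$ its compact product topology.

\subsection{Closed right ideals}

We regard $\beta G$ as a semigroup in which the maps $p \mapsto pq$ for $q \in \beta G$, and $p \mapsto gp$ for $g \in G$, are continuous. Its clopen subsets are the closures $\ol{A}$ of subsets $A \subseteq G$. Ideals are non-empty by convention. By \cite[Proposition 3.14]{KRS2022}, \emph{a subset $A \subseteq G$ is completely syndetic if and only if $\ol{A}$ contains a closed right ideal of $\beta G$.}

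A \emph{minimal closed right ideal} is one that is minimal among closed right ideals. By Zorn's lemma, every closed right ideal contains one, and any two are equal or disjoint. If $R$ is a minimal closed right ideal, then so is $gR$ for $g \in G$. The stabilizer $\{g \in G : gR = R\}$ was studied in \cite{SSY2025}.

\begin{lem} \label{lem:directed}
Let $\mathcal{A}$ be a non-empty family of completely syndetic subsets of $G$ that is directed downwards by inclusion. Then $\bigcap_{A \in \mathcal{A}} \ol{A}$ contains a minimal closed right ideal.
\end{lem}

\begin{proof}
For $A \in \mathcal{A}$, the set $I(A) = \{p \in \beta G : p \, \beta G \subseteq \ol{A}\}$ is non-empty, and it is a closed right ideal contained in $\ol{A}$. These sets are directed downwards, so by compactness their intersection is a closed right ideal.
\end{proof}

\begin{lem} \label{lem:separate}
Let $R \subseteq \beta G$ be closed and let $F \subseteq G$ be a finite set with $FR \cap R = \emptyset$. Then $R \subseteq \ol{A}$ for some $F$-avoiding set $A$.
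\end{lem}

\begin{proof}
Choose $B \subseteq G$ with $R \subseteq \ol{B}$ and $FR \cap \ol{B} = \emptyset$, and take $A = B \setminus F^{-1}B$.
\end{proof}

\subsection{The FC-center}

An element $f$ belongs to $\FC(G)$ if and only if its centralizer $C_G(f)$ has finite index. For $a,b,f \in G$, the set
\begin{equation} \label{eq:coset}
\{y \in G : fya = yb\}
\end{equation}
is either empty or a right coset of $C_G(f)$. A left translate $yK$ fails to be $F$-avoiding if and only if $y$ lies in one of these sets with $a,b \in K$ and $f \in F$.

Neumann's lemma \cite[Lemma 4.1]{Neu1954} states that a group is not a finite union of right cosets of subgroups of infinite index. It follows that such a union cannot contain a right coset of a finite index subgroup, since finitely many right translates of the latter cover the group.

\subsection{Injective flows} \label{sec:injective}

Let $X$ be a minimal $G$-flow and fix $x_0 \in X$. The return set of $U \subseteq X$ is $U_{x_0} = \{g \in G : gx_0 \in U\}$. The formula $\iota(f)(g) = f(gx_0)$ defines an embedding $\iota : \rC(X) \to \ell^\infty(G)$, which is equivariant for left translation.

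We say that $\rC(X)$ is \emph{$G$-injective} if it is injective in the category of $G$-function systems. Flows with this property are called maximally affinely highly proximal in \cite{KRS2022}. We need only two consequences, for which see \cite[Section 5]{KRS2022}. First, $X$ is extremally disconnected. Second, there is an equivariant unital positive linear map
\begin{equation} \label{eq:expectation}
\phi : \ell^\infty(G) \to \rC(X) \quad \text{with} \quad \phi \circ \iota = \mathrm{id}.
\end{equation}
The algebra $\rC(\fb G)$ is $G$-injective by \cite{KK2017}, and so are $\rC(\mb G)$ and $\rC(\gb G)$ by \cite[Theorem 5.12]{KRS2022}.

A \emph{$\pi$-base} for a space is a family of non-empty open sets such that every non-empty open set contains one of them. The \emph{$\pi$-weight} is the least cardinality of a $\pi$-base. For infinite $\kappa$, the Stone space of the completion of the free Boolean algebra on $\kappa$ generators has $\pi$-weight $\kappa$.

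\begin{thm}[Balcar--B\l{}aszczyk \cite{BB1990}] \label{thm:BB}
If a countable group acts minimally on an infinite extremally disconnected compact Hausdorff space $X$, then the Boolean algebra of clopen subsets of $X$ is isomorphic to the completion of a free Boolean algebra.
\end{thm}

\section{Avoiding sets of finite order} \label{sec:finite-order}

Let $F \subseteq G$ be finite and let $n \in \bN$. If there is an $F$-avoiding $n$-syndetic set, then clearly
\begin{equation} \label{eq:local}
\text{every $K \subseteq G$ with $|K| \leq n$ has an $F$-avoiding left translate.}
\end{equation}
The aim of this section is to prove the converse for infinite groups. We adapt the construction of witness shifts in \cite{FTV2019}, using $n$ sizes of tiles and allowing finite conjugacy classes.

\subsection{A random pattern}

\begin{lem} \label{lem:spread}
Let $G$ be an infinite discrete group and suppose that \eqref{eq:local} holds. There is a constant $c$ such that for every $m \in \bN$, some set $Y_0 \subseteq G$ with $|Y_0| \leq cm$ has the following property: if $|K| \leq n$, then $yK$ is $F$-avoiding for at least $m$ elements $y \in Y_0$.
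\end{lem}

\begin{proof}
Let $F_0 = F \cap \FC(G)$ and $F_1 = F \setminus F_0$. The centralizer $L$ of $F_0$ has finite index. The trivial subgroup and the subgroups $C_G(f)$ for $f \in F_1$ have infinite index. By Neumann's lemma we can therefore choose, one element at a time, a set $Y_0$ that has exactly $m + n^2|F|$ elements in each right coset of $L$, and at most one element in each right coset of $C_G(f)$ for each $f \in F_1$. Then $|Y_0| \leq cm$ for $c = [G:L](1 + n^2|F|)$.

Given $K$, choose $y_0$ such that $y_0K$ is $F$-avoiding. Since $L$ commutes with $F_0$, the set $yK$ is $F_0$-avoiding for every $y \in Ly_0$. Each set \eqref{eq:coset} with $f \in F_1$ contains at most one element of $Y_0$. Hence $yK$ is $F_1$-avoiding for all but at most $n^2|F|$ elements $y \in Y_0 \cap Ly_0$.
\end{proof}

\begin{lem} \label{lem:pattern}
Let $G$ be an infinite discrete group, suppose that $F$ is symmetric and \eqref{eq:local} holds, and let $r \in \bN$. There is a finite symmetric set $Y \supseteq F \cup \{e\}$ and an $F$-avoiding set $P$ such that every $K \subseteq Y^r$ with $|K| \leq n$ satisfies $yK \subseteq P$ for some $y \in Y$.
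\end{lem}

\begin{proof}
For $m \in \bN$, take $Y_0$ as in Lemma \ref{lem:spread} and let $Y = Y_0 \cup Y_0^{-1} \cup F \cup \{e\}$. Let $Q$ be a uniformly random subset of $Y^{r+2}$ and let $P = Q \setminus FQ$. Then $P$ is always $F$-avoiding. Put $s = n(|F|+1)$.

Fix a non-empty set $K \subseteq Y^r$ with $|K| \leq n$. For each $y \in Y_0$ such that $yK$ is $F$-avoiding, let $E_y$ be the event that $yK \subseteq Q$ and $FyK \cap Q = \emptyset$. This event implies that $yK \subseteq P$. It depends only on the intersection of $Q$ with the set $S_y = (F \cup \{e\})yK \subseteq Y^{r+2}$. Since $|S_y| \leq s$ and $yK \cap FyK = \emptyset$, it has probability at least $2^{-s}$.

If $S_y$ meets $S_{y'}$, then $y' \in (F \cup \{e\}) S_y K^{-1}$, and the latter set has at most $s^2$ elements. So we can greedily select at least $m/s^2$ of the events $E_y$ for which the sets $S_y$ are pairwise disjoint. These events are independent. Hence the probability that no $y \in Y$ satisfies $yK \subseteq P$ is at most $(1-2^{-s})^{m/s^2}$.

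There are at most $|Y|^{rn}$ choices for $K$. The probability that the conclusion fails is therefore at most
\[
(2cm + |F| + 1)^{rn} \, (1-2^{-s})^{m/s^2},
\]
which is less than $1$ for large $m$.
\end{proof}

\subsection{Packings}

\begin{lem} \label{lem:packing}
Let $G$ be a discrete group, let $Y \subseteq G$ be a finite symmetric set containing $e$, and let $r = 2 \cdot 3^{n-1}$. There is a family $\cT$ of pairwise disjoint subsets of $G$, each contained in a right translate of $Y^r$, with the following property. For all $g_1,\ldots,g_n \in G$ there is $w \in Y^{3r}$ such that each of the sets $Y^2wg_j$ is contained in a member of $\cT$.
\end{lem}

\begin{proof}
Let $r_j = 2 \cdot 3^{j-1}$, so that $r_n = r$ and
\begin{equation} \label{eq:radii}
2 + 2r_1 + \cdots + 2r_{j-1} = r_j.
\end{equation}
Let $\cT_n$ be a maximal disjoint family of right translates of $Y^{r_n}$. For $j = n-1,\ldots,1$, obtain $\cT_j$ from $\cT_{j+1}$ by adding a maximal collection of right translates of $Y^{r_j}$ that keeps the family disjoint. Let $\cT = \cT_1$.

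We claim that for every $g \in G$ and $j \leq n$, there is $y \in Y^{2r_j}$ such that $Y^{r_j}yg$ is contained in a member of $\cT$. By maximality, $Y^{r_j}g$ meets some $Y^kh \in \cT_j$ with $k \geq r_j$. Then $g \in Y^{2r_j}Y^{k-r_j}h$. So there is $y \in Y^{2r_j}$ with $yg \in Y^{k-r_j}h$, and $Y^{r_j}yg \subseteq Y^kh$, as claimed.

Given $g_1,\ldots,g_n$, use the claim to choose $y_n,\ldots,y_1$ in this order, such that $y_j \in Y^{2r_j}$ and $Y^{r_j}y_j \cdots y_n g_j$ is contained in a member of $\cT$. Let $w = y_1 \cdots y_n$. By \eqref{eq:radii}, we have $w \in Y^{3r}$ and $Y^2wg_j \subseteq Y^{r_j}y_j \cdots y_n g_j$ for each $j$.
\end{proof}

\begin{thm} \label{thm:finite-order}
Let $G$ be an infinite discrete group, let $F \subseteq G$ be finite and let $n \in \bN$. There is an $F$-avoiding $n$-syndetic set if and only if \eqref{eq:local} holds.
\end{thm}

\begin{proof}
Suppose that \eqref{eq:local} holds. We may assume that $F$ is symmetric. Take $Y$ and $P$ from Lemma \ref{lem:pattern} with $r = 2 \cdot 3^{n-1}$, and take $\cT$ from Lemma \ref{lem:packing}. For $T \in \cT$, fix $h_T \in G$ with $T \subseteq Y^rh_T$. Define
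\[
A_T = \{a \in Ph_T : Ya \subseteq T\} \quad \text{and} \quad A = \bigcup_{T \in \cT} A_T.
\]
If $a \in A_T$ and $f \in F$, then $fa \in T$. So if $fa$ belonged to $A$, it would belong to $A_T \subseteq Ph_T$. This is impossible, since $Ph_T$ is $F$-avoiding. Hence $A$ is $F$-avoiding.

Given $g_1,\ldots,g_n \in G$, choose $w \in Y^{3r}$ and $T_j \in \cT$ with $Y^2wg_j \subseteq T_j$. The set $K = \{wg_jh_{T_j}^{-1} : j \leq n\}$ is contained in $Y^r$, so $yK \subseteq P$ for some $y \in Y$. Then $ywg_j \in Ph_{T_j}$ and $Yywg_j \subseteq T_j$, so $ywg_j \in A$ for each $j$. Therefore $Y^{3r+1}$ is an $n$-witness for $A$.
\end{proof}

For $n = 2$, condition \eqref{eq:local} says that $F \cup F^{-1}$ contains no conjugacy class. The case that we will use is the following.

\begin{cor} \label{cor:finite-order}
Let $G$ be a discrete group and let $F \subseteq G \setminus \FC(G)$ be finite. Then for every $n \in \bN$ there is an $F$-avoiding $n$-syndetic set.
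\end{cor}

\begin{proof}
If $F$ is empty, take $G$ itself. Otherwise $G$ is infinite. By Neumann's lemma, the sets \eqref{eq:coset} with $a,b \in K$ and $f \in F$ do not cover $G$ when $K$ is finite. Hence \eqref{eq:local} holds.
\end{proof}

\section{Disjoint completely syndetic sets} \label{sec:disjoint}

We now pass from $n$-syndetic sets to completely syndetic sets, and prove Theorems \ref{intro:partition} and \ref{intro:avoiding}.

\subsection{Merging sparse sets}

The following device merges a sequence of increasingly sparse sets. Whenever two of them come too close, the later one takes priority. It will be used again in Section \ref{sec:algebras}.

\begin{defn}
Let $D \subseteq G$ be finite and symmetric. A family $\cS \subseteq 2^G$ is \emph{$D$-local} if it is closed in $2^G$, it is closed under taking subsets, and $B \cup B' \in \cS$ whenever $B,B' \in \cS$ and $B' \cap DB = \emptyset$.
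\end{defn}

For example, the $D$-avoiding subsets of a fixed set form a $D$-local family.

\begin{lem} \label{lem:merge}
Let $\cS_1 \supseteq \cS_2 \supseteq \cdots$ be families of subsets of $G$ such that $\cS_k$ is $D_k$-local, and let $A_k \in \cS_k$. Then there are sets $B_k \in \cS_k$ such that $A_k \setminus D_kB_{k+1} \subseteq B_1$ for every $k$.
\end{lem}

\begin{proof}
For $m \in \bN$, let $B_k^m = \emptyset$ for $k > m$, and for $k = m,\ldots,1$ let
\[
B_k^m = B_{k+1}^m \cup (A_k \setminus D_kB_{k+1}^m).
\]
Downward induction on $k$ shows that $B_k^m \in \cS_k$. Let $(B_k)_k$ be a cluster point, as $m \to \infty$, of the sequences $(B_k^m)_k$ in the compact space $(2^G)^{\bN}$. Then $B_k \in \cS_k$, because $\cS_k$ is closed. Since $D_k$ is finite, the map $B \mapsto D_kB$ is continuous on $2^G$. Hence $B_k = B_{k+1} \cup (A_k \setminus D_kB_{k+1})$ for every $k$. In particular, $A_k \setminus D_kB_{k+1} \subseteq B_k \subseteq B_1$.
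\end{proof}

The index of the FC-center enters through the next lemma.

\begin{lem} \label{lem:deletion}
Let $G$ be a discrete group in which $\FC(G)$ has infinite index. Let $A$ be $n$-syndetic and let $D \subseteq G$ be finite. There is a finite symmetric set $D' \subseteq G \setminus \FC(G)$ such that $A \setminus DB$ is $n$-syndetic for every $D'$-avoiding set $B$.
\end{lem}

\begin{proof}
Let $W$ be an $n$-witness for $A$ and let $E = D^{-1}W$. Let $T$ consist of $n|E|+1$ elements from distinct cosets of $\FC(G)$. The set
\[
D' = \{ut't^{-1}u^{-1} : u \in E,\ t,t' \in T,\ t \neq t'\}
\]
is symmetric, and it is disjoint from the normal subgroup $\FC(G)$.

Let $B$ be $D'$-avoiding and let $|K| \leq n$. For each $u \in E$ and $g \in K$, at most one $t \in T$ satisfies $utg \in B$. Hence there is $t \in T$ with $EtK \cap B = \emptyset$, which means that $WtK \cap DB = \emptyset$. Choose $w \in W$ with $wtK \subseteq A$. Then $wtK \subseteq A \setminus DB$. Thus $WT$ is an $n$-witness for $A \setminus DB$.
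\end{proof}

\subsection{Avoiding completely syndetic sets}

We first show that the sets in Corollary \ref{cor:finite-order} can be found inside any completely syndetic set.

\begin{prop} \label{prop:inside}
Let $G$ be a discrete group, let $C \subseteq G$ be completely syndetic and let $F \subseteq G \setminus \FC(G)$ be finite. Then for every $n \in \bN$, the set $C$ contains an $F$-avoiding $n$-syndetic set.
\end{prop}

\begin{proof}
We may assume that $F$ is symmetric. Write $N = \FC(G)$ and fix a minimal closed right ideal $R \subseteq \ol{C}$. Let $F_0 = \{f \in F : fR = R\}$ and $F_1 = F \setminus F_0$. Both sets are symmetric, and $F_1R \cap R = \emptyset$. By Lemma \ref{lem:separate}, there is an $F_1$-avoiding set $A_0 \subseteq C$ with $R \subseteq \ol{A_0}$.

Let $P$ be maximal among the $F_0$-avoiding unions of cosets of $N$, and let $E = F_0 \cup \{e\}$. Each single coset of $N$ is $F_0$-avoiding, because $N$ is normal and disjoint from $F_0$. So by maximality, for every $g \in G$ there is $u_g \in E$ with $u_gg \in P$.

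The closure of $A_1 = \bigcap_{u \in E} u^{-1}A_0$ contains $R$, so $A_1$ is completely syndetic. Let $W_1$ be an $n$-witness for $A_1$. Then $W = \{u_ww : w \in W_1\}$ is an $n$-witness for $A_0$, and $W \subseteq P$.

The set $F' = W^{-1}F_0W$ is disjoint from $N$. Indeed, if $w'^{-1}fw \in N$ with $w,w' \in W$ and $f \in F_0$, then $fw \in w'N \subseteq P$, contradicting the fact that $P$ is $F_0$-avoiding. By Corollary \ref{cor:finite-order}, there is an $F'$-avoiding set $S$ with an $n$-witness $V$. The set $WS$ is $F_0$-avoiding, since $fws = w's'$ implies $s' \in F's$. Hence $A = A_0 \cap WS$ is an $F$-avoiding subset of $C$.

If $|K| \leq n$, choose $v \in V$ with $vK \subseteq S$, and then $w \in W$ with $wvK \subseteq A_0$. Then $wvK \subseteq A$. So $A$ is $n$-syndetic.
\end{proof}

The next lemma is essentially contained in \cite[Section 2]{SSY2025}, whose argument for virtually abelian groups uses only that the FC-center has finite index. We include a direct proof.

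\begin{lem} \label{lem:finite-index}
Let $G$ be a discrete group in which $\FC(G)$ has finite index. Then any two completely syndetic sets $A,B \subseteq G$ intersect.
\end{lem}

\begin{proof}
Let $T$ be a set of coset representatives for $N = \FC(G)$, and let $W$ be a $|T|$-witness for $B$. Let $E$ be the union of the conjugacy classes of the elements of $WT \cap N$, which is a finite set. For $g \in N$, there is $w \in W$ with $wTg \subseteq B$, and $wt \in N$ for some $t \in T$. Hence $Eg \cap B \neq \emptyset$ for every $g \in N$.

Since $A$ is completely syndetic, $hTE \subseteq A$ for some $h \in G$. Choose $t \in T$ such that $g = ht \in N$. Then $Eg = gE \subseteq A$, so $A$ meets $B$.
\end{proof}

\begin{thm} \label{thm:avoiding}
Let $G$ be a discrete group and let $F \subseteq G$ be finite and non-empty. The following are equivalent:
\begin{enumerate}
\item The subgroup $\FC(G)$ has infinite index and is disjoint from $F$.
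\item Every completely syndetic subset of $G$ contains an $F$-avoiding completely syndetic set.
\item There is an $F$-avoiding completely syndetic subset of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) Let $C$ be completely syndetic and let $D_1 = F \cup F^{-1}$. Suppose that a finite symmetric set $D_k \subseteq G \setminus \FC(G)$ has been chosen. By Proposition \ref{prop:inside}, there is a $D_k$-avoiding $k$-syndetic set $A_k \subseteq C$. By Lemma \ref{lem:deletion}, there is a finite symmetric set $D_{k+1}$ with $D_k \subseteq D_{k+1} \subseteq G \setminus \FC(G)$ such that $A_k \setminus D_kB$ is $k$-syndetic whenever $B$ is $D_{k+1}$-avoiding.

Apply Lemma \ref{lem:merge}, with $\cS_k$ the family of $D_k$-avoiding subsets of $C$. The resulting set $B_1$ is an $F$-avoiding subset of $C$. For each $k$ it contains $A_k \setminus D_kB_{k+1}$, which is $k$-syndetic because $B_{k+1}$ is $D_{k+1}$-avoiding. So $B_1$ is completely syndetic.

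(2) $\Rightarrow$ (3) Apply (2) to $G$ itself.

(3) $\Rightarrow$ (1) Let $A$ be $F$-avoiding and completely syndetic, and let $f \in F$. Then $A$ and $fA$ are disjoint completely syndetic sets, so $\FC(G)$ has infinite index by Lemma \ref{lem:finite-index}. If the conjugacy class $K$ of $f$ were finite, then $w(K \cup \{e\}) \subseteq A$ for some $w \in G$. Then both $w$ and $fw = w(w^{-1}fw)$ would belong to $A$, a contradiction.
\end{proof}

\subsection{Partitions and closed right ideals}

\begin{thm} \label{thm:partition}
For a discrete group $G$, conditions (1)--(5) of Theorem \ref{intro:partition} are equivalent. If $G$ is finitely generated, then they hold if and only if $G$ is not virtually abelian.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (3) Let $C_1$ be completely syndetic. Given a completely syndetic set $C_k$, apply Lemma \ref{lem:deletion} with $A = C_k$, $n = k$ and $D = \{e\}$, and then Theorem \ref{thm:avoiding}. This gives a completely syndetic set $C_{k+1} \subseteq C_k$ such that $C_k \setminus C_{k+1}$ is $k$-syndetic. For every infinite set $I \subseteq \bN$, the union $\bigcup_{k \in I} (C_k \setminus C_{k+1})$ is then completely syndetic. Now partition $\bN$ into infinitely many infinite sets, and add $\bigcap_k C_k$ to one of the corresponding unions.

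(3) $\Rightarrow$ (5) Let $G = \bigsqcup_{k \in \bN} Q_k$ with each $Q_k$ completely syndetic. For an ultrafilter $\omega$ on $\bN$, Lemma \ref{lem:directed} gives a minimal closed right ideal $R_\omega$ that is contained in the closure of $\bigcup_{k \in I} Q_k$ for every $I \in \omega$. Distinct ultrafilters contain disjoint sets, and so they give disjoint ideals. There are $2^{\fc}$ ultrafilters on $\bN$.

(5) $\Rightarrow$ (4) This is immediate.

(4) $\Rightarrow$ (2) Two distinct minimal closed right ideals are disjoint, so they are separated by a clopen set $\ol{A}$. Then both $A$ and $G \setminus A$ are completely syndetic.

(2) $\Rightarrow$ (1) This is Lemma \ref{lem:finite-index}.

Finally, an abelian subgroup of finite index is contained in $\FC(G)$. Conversely, suppose that $G$ is finitely generated and $\FC(G)$ has finite index. Then $\FC(G)$ is finitely generated. Its center is the intersection of $\FC(G)$ with the centralizers of its generators, and so has finite index in $G$.
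\end{proof}

If $G$ is countable, then $|\beta G| \leq 2^{\fc}$, so the number of minimal closed right ideals is exactly $1$ or $2^{\fc}$. It was shown in \cite{SSY2025} that $\FC(G)$ stabilizes each of them. This cannot be improved.

\begin{cor} \label{cor:stabilizer}
Let $G$ be a countable discrete group in which $\FC(G)$ has infinite index, and let $C \subseteq G$ be completely syndetic. Then $\ol{C}$ contains a minimal closed right ideal whose stabilizer is exactly $\FC(G)$.
\end{cor}

\begin{proof}
Enumerate $G \setminus \FC(G)$ as $g_1,g_2,\ldots$. By Theorem \ref{thm:avoiding}, there are completely syndetic sets $C \supseteq C_1 \supseteq C_2 \supseteq \cdots$ with $g_kC_k \cap C_k = \emptyset$. By Lemma \ref{lem:directed}, there is a minimal closed right ideal $R \subseteq \bigcap_k \ol{C_k}$, and $g_kR \neq R$ for each $k$. Conversely, if $gR \neq R$, then Lemma \ref{lem:separate} gives a $\{g\}$-avoiding completely syndetic set, so $g \notin \FC(G)$ by Theorem \ref{thm:avoiding}.
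\end{proof}

\begin{rem}
We do not know whether, under the hypotheses of Corollary \ref{cor:stabilizer}, every minimal closed right ideal has stabilizer $\FC(G)$.
\end{rem}

\subsection{Strong amenability} \label{sec:strong-amenability}

We can now compare our results with \cite[Theorem 7.1]{KRS2022}.

\begin{cor} \label{cor:strong-amenability}
Let $G$ be a discrete group.
\begin{enumerate}
\item The subgroup $\FC(G)$ has infinite index if and only if there is a proper normal subgroup $H$ such that, for every finite $F \subseteq G \setminus H$, there is an $F$-avoiding completely syndetic set.
\item If $G$ is countable, then $G$ is not strongly amenable if and only if there is a proper normal subgroup $H$ such that, for every finite $F \subseteq G \setminus H$, there is an $F$-avoiding completely syndetic set that is a union of cosets of $H$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{thm:avoiding}, taking $H = \FC(G)$ for the forward implication.

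For (2), note that a union of cosets of $H$ is completely syndetic if and only if its image in $G/H$ is, and that it avoids $F$ if and only if its image avoids the image of $F$. By Theorem \ref{thm:avoiding} applied to $G/H$, the condition on $H$ therefore says that $G/H$ is a non-trivial group with trivial FC-center, i.e.\ a non-trivial ICC group. By \cite[Theorem 1]{FTV2019}, a countable group has such a quotient if and only if it is not strongly amenable.
\end{proof}

\begin{example}
Let $G$ be the group of upper unitriangular $3 \times 3$ matrices over $\bZ$. Every non-central element has infinitely many conjugates, so $\FC(G)$ is the center and $G/\FC(G) \cong \bZ^2$. Hence $G$ satisfies the conditions of Theorem \ref{intro:partition} and of Corollary \ref{cor:strong-amenability}(1). On the other hand, nilpotent groups are strongly amenable \cite{Gla1976}.

So the condition in \cite[Theorem 7.1]{KRS2022} does not imply that $G$ fails to be strongly amenable, and the assertion in \cite[Remark 7.2]{KRS2022} is false as well. The proof given there passes to the quotient $G/H$, but the image of an $F$-avoiding set need not avoid the image of $F$. Corollary \ref{cor:strong-amenability}(2) adds the hypothesis that makes this step valid.
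\end{example}

\section{The Boolean algebras of universal flows} \label{sec:algebras}

Throughout this section, $G$ is a countable discrete group and $X$ is an infinite minimal $G$-flow such that $\rC(X)$ is $G$-injective. We fix $x_0 \in X$ and a map $\phi$ as in \eqref{eq:expectation}. To show that $X$ has large $\pi$-weight, we will build subsets of $G$ with Lemma \ref{lem:merge} and transfer them to $X$ with $\phi$.

\subsection{Towers}

The transfer rests on the fact that $\phi$ preserves counting estimates.

\begin{lem} \label{lem:counting}
Let $O \subseteq X$ be clopen, let $T \subseteq G$ be finite and let $c \geq 0$. Suppose that $A \subseteq G$ satisfies $|A \cap Tg| \leq c$ for every $g \in O_{x_0}$. Then
\[
\sum_{t \in T} \phi(\chi_A)(tx) \leq c \quad \text{for every } x \in O.
\]
\end{lem}

\begin{proof}
The hypothesis gives $\sum_{t \in T} t^{-1}\chi_A \leq c + |T| \, \iota(\chi_{X \setminus O})$ in $\ell^\infty(G)$. Apply $\phi$ and evaluate at $x$.
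\end{proof}

\begin{defn}
A \emph{tower} is a pair $(T,O)$, where $T \subseteq G$ is finite and non-empty, $O \subseteq X$ is clopen and non-empty, and the sets $tO$ for $t \in T$ are pairwise disjoint. A set $B \subseteq G$ is \emph{sparse} for $(T,O)$ if $|B \cap Tg| \leq 1$ for every $g \in O_{x_0}$.
\end{defn}

If $(T,O)$ is a tower, then so is $(uT,O)$ for every $u \in G$. For a finite set $\cZ$ of towers, let $\cS(\cZ)$ be the family of sets that are sparse for every tower in $\cZ$, and let
\[
D(\cZ) = \bigcup_{(T,O) \in \cZ} TT^{-1}.
\]
If $B$ and $B'$ both meet $Tg$, then $B'$ meets $TT^{-1}B$. It follows that $\cS(\cZ)$ is $D(\cZ)$-local.

\begin{lem} \label{lem:towers}
Let $\cZ$ be a finite set of towers, let $\Sigma \subseteq G$ be finite and let $m \in \bN$.
\begin{enumerate}
\item There is a non-empty clopen set $V \subseteq X$ such that $\sigma V_{x_0} \in \cS(\cZ)$ for every $\sigma \in \Sigma$.
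\item For every non-empty open set $V \subseteq X$, there is a tower $(T,O)$ with $|T| = m$ and $TO \subseteq V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V$ be an atom of the finite Boolean algebra generated by the sets $\sigma^{-1}tO$ with $\sigma \in \Sigma$, $(T,O) \in \cZ$ and $t \in T$. For each $\sigma$ and $(T,O)$, the set $\sigma V$ meets at most one of the disjoint sets $tO$. If $g \in O_{x_0}$ and $tg \in \sigma V_{x_0}$, then $tgx_0 \in tO \cap \sigma V$. So this happens for at most one $t \in T$.

(2) An infinite minimal flow has no isolated points, so the dense orbit of $x_0$ meets $V$ in an infinite set. Choose $T$ with $|T| = m$ such that the points $tx_0$ are distinct elements of $V$. Since $X$ is totally disconnected, we can take $O$ to be a sufficiently small clopen neighborhood of $x_0$.
\end{proof}

\subsection{Identification of the algebras}

Let $\Omega = \{0,1\}^{\bN}$ be the Cantor space.

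\begin{prop} \label{prop:family}
There are non-empty open sets $U_s \subseteq X$ for $s \in \Omega$ such that
\[
g_1^{-1}U_{s_1} \cup \cdots \cup g_r^{-1}U_{s_r} \neq X
\]
whenever $s_1,\ldots,s_r \in \Omega$ are distinct and $g_1,\ldots,g_r \in G$.
\end{prop}

\begin{proof}
There are countably many locally constant maps $\Omega \to G$. List them as $\sigma_1,\sigma_2,\ldots$ so that each occurs infinitely often, and let $\Sigma_k$ be the finite range of $\sigma_k$.

We define finite sets of towers $\cZ_1 \subseteq \cZ_2 \subseteq \cdots$ using Lemma \ref{lem:towers}. Let $\cZ_1$ consist of one tower $(T_0,O_0)$ with $|T_0| = 3$. Given $\cZ_k$, let $D_k = D(\cZ_k)$ and choose a non-empty clopen set $V_k$ such that $\sigma (V_k)_{x_0} \in \cS(\cZ_k)$ for all $\sigma \in \Sigma_k$. Then choose a tower $(T_k,O_k)$ with
\[
T_kO_k \subseteq V_k \quad \text{and} \quad |T_k| > 2k|D_k|,
\]
and let $\cZ_{k+1} = \cZ_k \cup \{(uT_k,O_k) : u \in D_k\Sigma_k\}$.

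Fix $s \in \Omega$. Apply Lemma \ref{lem:merge} with $\cS_k = \cS(\cZ_k)$ and $A_k = \sigma_k(s)(V_k)_{x_0}$ to obtain sets $B_k \in \cS(\cZ_k)$. Define
\[
f_s = \phi(\chi_{B_1}) \quad \text{and} \quad U_s = \{x \in X : f_s(x) < 1/2\}.
\]
Then $0 \leq f_s \leq 1$. Since $B_1$ is sparse for $(T_0,O_0)$, Lemma \ref{lem:counting} shows that $f_s$ takes a value at most $1/3$. Hence $U_s$ is non-empty.

Now let $k \in \bN$, $\sigma = \sigma_k(s)$ and $g \in (O_k)_{x_0}$. Then $\sigma T_kg \subseteq A_k$. If $t \in T_k$ and $\sigma tg \notin B_1$, then $\sigma tg \in D_kB_{k+1}$, so $d\sigma tg \in B_{k+1}$ for some $d \in D_k$. For each $d$ there is at most one such $t$, because $B_{k+1}$ is sparse for $(d\sigma T_k,O_k)$. Therefore $|\sigma T_kg \setminus B_1| \leq |D_k|$. Applying Lemma \ref{lem:counting} to $G \setminus B_1$ and $\sigma T_k$ gives
\begin{equation} \label{eq:estimate}
\sum_{t \in T_k} \big(1 - f_s(\sigma_k(s)tx)\big) \leq |D_k| \quad \text{for every } x \in O_k.
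\end{equation}
This holds for all $s \in \Omega$ and $k \in \bN$.

Finally, let $s_1,\ldots,s_r$ be distinct and let $g_1,\ldots,g_r \in G$. There is $k \geq r$ such that $\sigma_k(s_i) = g_i$ for each $i$. Fix $x \in O_k$. Summing \eqref{eq:estimate} over $s_1,\ldots,s_r$ yields
\[
\sum_{t \in T_k} \sum_{i=1}^r \big(1 - f_{s_i}(g_itx)\big) \leq k|D_k| < \frac{|T_k|}{2}.
\]
All the terms are non-negative, so there is $t \in T_k$ with $f_{s_i}(g_itx) > 1/2$ for every $i$. The point $tx$ lies in none of the sets $g_i^{-1}U_{s_i}$.
\end{proof}

\begin{thm} \label{thm:cohen}
Let $G$ be a countable discrete group and let $X$ be an infinite minimal $G$-flow such that $\rC(X)$ is $G$-injective. Then $X$ has $\pi$-weight $\fc$, and its Boolean algebra of clopen subsets is isomorphic to $\mathbb{C}_{\fc}$.
\end{thm}

\begin{proof}
Let $V \subseteq X$ be open and non-empty. By minimality and compactness, $X = g_1^{-1}V \cup \cdots \cup g_r^{-1}V$ for some $g_1,\ldots,g_r \in G$. By Proposition \ref{prop:family}, fewer than $r$ points $s \in \Omega$ satisfy $V \subseteq U_s$. Since every $U_s$ contains a member of any given $\pi$-base, the $\pi$-weight is at least $\fc$.

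On the other hand, a clopen set is determined by its return set, so $X$ has at most $\fc$ clopen subsets. These form a basis, and hence the $\pi$-weight is exactly $\fc$. The last assertion now follows from Theorem \ref{thm:BB}.
\end{proof}

\begin{cor} \label{cor:cohen}
Let $G$ be a countable discrete group.
\begin{enumerate}
\item If $G$ is not strongly amenable, then every translation invariant Boolean subalgebra of $2^G$ that is maximal among those whose non-empty members are completely syndetic is isomorphic to $\mathbb{C}_{\fc}$.
\item If $G$ is not amenable, then the same holds with strongly completely syndetic sets in place of completely syndetic sets.
\end{enumerate}
Accordingly, $\gb G$ in case (1) and $\fb G$ in case (2) are homeomorphic to the Gleason cover of $\{0,1\}^{\fc}$. If the hypothesis of (1) or (2) fails, then the corresponding algebra is $\{\emptyset,G\}$.
\end{cor}

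\begin{proof}
By \cite[Theorems 6.5 and 6.8]{KRS2022}, the Stone spaces of these algebras are $\gb G$ and $\fb G$ respectively. The first is a point if and only if $G$ is strongly amenable, and the second is a point if and only if $G$ is amenable \cite{Gla1976}. A proximal flow with more than one point is infinite. Since $\rC(\gb G)$ and $\rC(\fb G)$ are $G$-injective, Theorem \ref{thm:cohen} applies.
\end{proof}

\begin{rem}
Recall that an extension of flows is highly proximal if every non-empty open set contains a fiber. In that case the preimages of the non-empty members of a basis form a $\pi$-base. So Theorem \ref{thm:cohen} implies that the Furstenberg boundary of a countable non-amenable group is never a highly proximal extension of a metrizable flow.
\end{rem}

\begin{rem}
Unlike Theorems \ref{intro:partition} and \ref{intro:avoiding}, Theorem \ref{thm:cohen} requires some restriction on the size of $G$. The Gleason cover of $\{0,1\}^{\fc}$ has $2^{\fc}$ points, while $G$ acts freely on $\mb G$ by \cite{Ell1960}. So the conclusion fails for $X = \mb G$ when $|G| > 2^{\fc}$. We have not determined which algebras occur for uncountable groups.
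\end{rem}

\end{document}
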